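\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bl}{\underline{B}}
\newcommand{\Bu}{\overline{B}}
\newcommand{\bl}{\underline{\beta}}
\newcommand{\bu}{\overline{\beta}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Sharp bounds on preferences]{Sharp Bounds on Preferences from the Share of Financially Constrained Households}
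\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines what asset returns, repeated cross sections of consumption and the share of financially constrained households reveal about preferences. With one asset and arbitrary aggregate risk, the sharp identified set is described by explicit conditional moment inequalities in the Lorenz curve of marginal utility. The constrained share yields a positive lower bound on the discount factor even when it never varies, and point identification is possible although half of all households are constrained at every date. A dual characterization gives the sharp set for any number of assets.
\bigskip\newline
{\small Keywords: Sharp bounds, Borrowing constraints, Extensive margin, Convex order\newline JEL Classification: C14, C51, D15, E21.}
\end{abstract}

\maketitle

\section{Introduction}

When borrowing limits bind for some households, the Euler equation averaged over the population becomes an inequality. \citet{T} proposes to tighten the resulting bounds on preferences with the extensive margin $B_t$, the share of households whose Euler equation is distorted. His method divides the aggregate Euler residual by $B_t$. His Proposition 1 states that the new set of parameters lies inside the original one if $B_t$ varies over time, and that the original set is not a singleton if $B_t\neq0$.

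This leaves open how much the data can reveal. Dividing by a positive variable known at date $t$ changes the instrument but not the conditional restriction. Moreover, every inequality obtained in this way survives when the discount factor is lowered. The natural goal is the \emph{sharp} identified set, which consists of exactly those preferences for which some economy reproduces the observed returns, cross sections and constrained shares.

The main result of this paper, Proposition \ref{p:sharp}, finds that set explicitly for one asset. Rank households by marginal utility. The Euler inequality must hold for every lower segment of this ranking, although the members of the segment change over time. The extensive margin adds a second family of inequalities, which point in the opposite direction. These two families, with a strictness condition, exhaust the content of the model. Income risk, aggregate risk and the functional form of utility are unrestricted, and households may know more about the aggregate state than the econometrician.

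Several implications follow (Proposition \ref{p:value}). For given utility parameters, the admissible discount factors form an interval with explicit endpoints. The lower endpoint is positive as soon as some households are known to be unconstrained, so time variation in $B_t$ is not needed. The sharp set is then strictly smaller than both sets of \citet{T}, whatever instruments they use, and it can be a single point. An example also shows that the inclusion between those two sets can fail.

Finally, the paper treats any number of assets, where testing one asset at a time is not enough. Proposition \ref{p:multi} describes the sharp set by conditional moment inequalities indexed by trading rules. This description is exact but not in closed form. It uses the shares of households that are at their limits, and it does not cover lower bounds on the share whose multipliers are strictly positive. Throughout, returns are common to all households and the cross section is observed in every period.

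\subsection{Contribution and related literature}
Euler inequalities under trading frictions were studied by \citet{Z}, \citet{HM} and \citet{Lu}. The cross-sectional mean of marginal utility is used for asset pricing by \citet{BY} and \citet{KP}. It is one point on the curve used here. The device of supporting a consumption process without trade comes from \citet{CD} and \citet{KMS}.

The closest methods come from work on data combination. \citet{DGM} characterize rational expectations from two marginal distributions using the theorem of \citet{S}, and allow for aggregate shocks that enter in a specified way. \citet{FL} use optimal transport to obtain the sharp set for a finite vector of moment equalities when only marginals are known. One of their examples is the Euler equation with repeated cross sections. In the present problem the Euler condition is conditional on unobserved information, it is an equality only for an unobserved subgroup, and tomorrow's marginal distribution is itself random. Trimming an unknown subgroup of known size goes back to \citet{HoM}.

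Without aggregate risk, the first family of inequalities is Strassen's condition for a supermartingale coupling. In that case \citet{NS} construct a canonical coupling, and \citet{BDN} show that it is a martingale below a threshold and a strict supermartingale above it. The idea of treating the households with the lowest marginal utility as the unconstrained ones is the same. The contribution here is the exact restriction imposed by a given constrained share, under aggregate risk and latent information. The argument for several assets combines the least-cost pairing of \citet{D} with the elimination of latent variables by convex duality, as in \citet{EGH} and \citet{BMM}.

Section 2 describes the model and the data. Section 3 solves the case of one asset, Section 4 treats several assets, and Section 5 concludes. Appendix A contains the auxiliary lemmas and the proofs.

\section{Model Setup}

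\subsection{Household Optimization}
Household $i$ chooses consumption and hours $x_{i,t}=(c_{i,t},l_{i,t})$ to maximize the expectation of $\sum_{t\ge0}\beta^tU(x_{i,t};\omega,Y_t)$, where $Y_t$ collects observed aggregates. Utility is jointly measurable in $(x,Y_t)$, and is concave and differentiable in $x$. The marginal utility of consumption $m_{i,t}=U_1(x_{i,t};\omega,Y_t)$ is positive. The parameter is $\theta=(\beta,\omega)\in\Theta=(0,1)\times\Omega$, where the set $\Omega$ is arbitrary.

The household trades an asset with gross return $R_{t+1}>0$, subject to a lower limit on its holdings. Its wage, other income and limit are unobserved. If $\cI_{i,t}$ is its information, the first order condition is
\begin{equation}\label{e:euler}
m_{i,t}=\beta\,\E[R_{t+1}m_{i,t+1}\mid\cI_{i,t}]+\lambda_{i,t},\qquad\lambda_{i,t}\ge0 .
\end{equation}

\subsection{Aggregation and Data}
The process $Y_t$ takes values in a Polish space, and its law is known to the econometrician. It includes $R_t$, the cross-sectional distribution $F_t$ of $x_{i,t}$, and bounds $0\le\Bl_t\le\Bu_t\le1$ on the extensive margin. Exact measurement, as in \citet{T}, is the case $\Bl_t=\Bu_t$. Let $\cF_t=\sigma(Y_0,\dots,Y_t)$. We write $\E_t$ for expectation given $\cF_t$, computed with a regular conditional distribution.

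As usual, $i$ is a randomly drawn household, and cross-sectional distributions are conditional distributions given the aggregate history $\cG_t$. This history may be richer than $\cF_t$.

\begin{defn}\label{d:sharp}
The \emph{sharp identified set} $\Theta^*$ consists of those $\theta$ for which there are a probability space carrying $(Y_t)$ with its given law, filtrations $\cF_t\subseteq\cG_t\subseteq\cI_{i,t}$, and $\cI_{i,t}$-measurable $(x_{i,t},\lambda_{i,t})$ such that, for all $t$:
\begin{enumerate}
\item[(D1)] $\cI_{i,t}$ and $\cG_{t+1}$ are independent given $\cG_t$;
\item[(D2)] the law of $x_{i,t}$ given $\cG_t$ is $F_t$;
\item[(D3)] equation \eqref{e:euler} holds;
\item[(D4)] $B_t:=\Prob(\lambda_{i,t}>0\mid\cG_t)$ lies in $[\Bl_t,\Bu_t]$.
\end{enumerate}
\end{defn}

Condition (D1) says that idiosyncratic states carry no further news about aggregates. It is the condition under which individual expectations are aggregated. Nothing is lost by working with first order conditions: Lemma \ref{l:support} shows that every such process is optimal for suitable incomes and limits.

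Let $Q_t(u)$, $u\in(0,1)$, be the left-continuous quantile function of marginal utility under $F_t$. It depends on $\omega$, which we omit from the notation. Define
\[
L_t(p)=\int_0^pQ_t(u)\,du,\qquad H_t(k)=\int_{1-k}^1Q_t(u)\,du .
\]
These are the totals of marginal utility over the lowest fraction $p$ and the highest fraction $k$. Thus $L_t$ is the generalized Lorenz curve and $L_t(1)$ is the mean. We assume that $L_t(1)$ and $R_{t+1}L_{t+1}(1)$ are integrable for all $t$ and $\omega$.

\section{Sharp Identification and the Extensive Margin}

Follow a group of mass $p$ from today to tomorrow. However its members are reranked, their total marginal utility tomorrow lies between $L_{t+1}(p)$ and $H_{t+1}(p)$. The lower end bounds $\beta$ from above, because every group satisfies the Euler inequality. The upper end bounds $\beta$ from below, provided that the group is unconstrained.

We do not know who is unconstrained. We do know that among the $\Bu_t+k$ households with the highest marginal utility, a mass of at least $k$ is. Their total marginal utility today is at least that of the ranks between $1-\Bu_t-k$ and $1-\Bu_t$.

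\subsection{Identification analysis}
The next proposition shows that these observations are all that the model implies.

\begin{prop}[Sharp identification]\label{p:sharp}
A parameter $\theta$ belongs to $\Theta^*$ if and only if, for every $t$ and almost surely,
\begin{align}
\beta\,\E_t[R_{t+1}L_{t+1}(p)]&\le L_t(p)&&\text{for all }p\in[0,1],\label{e:up}\\
\beta\,\E_t[R_{t+1}H_{t+1}(k)]&\ge\int_{1-\Bu_t-k}^{1-\Bu_t}Q_t(u)\,du&&\text{for all }k\in[0,1-\Bu_t],\label{e:low}
\end{align}
and \eqref{e:up} is strict for all $p\in(1-\Bl_t,1]$.
\end{prop}
\begin{proof}
See Section \ref{a:sharp} in Appendix A.
\end{proof}

Both families are linear in $\beta$. Solving for it gives
\begin{align*}
\bu(\omega)&=\inf_t\,\essinf\,\inf_{0<p\le1}\frac{L_t(p)}{\E_t[R_{t+1}L_{t+1}(p)]},\\
\bl(\omega)&=\sup_t\,\esssup\sup_{0<k\le1-\Bu_t}\frac{L_t(1-\Bu_t)-L_t(1-\Bu_t-k)}{\E_t[R_{t+1}H_{t+1}(k)]},
\end{align*}
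where an empty supremum is zero. Let $\Theta^0$ be the sharp set when nothing is known about the margin, so that $\Bl_t\equiv0$ and $\Bu_t\equiv1$.

\begin{prop}[Value of the extensive margin]\label{p:value}\mbox{}
\begin{enumerate}
\item We have $\Theta^0=\{\theta:\beta\le\bu(\omega)\}$ and
\[
\{\theta:\bl(\omega)\le\beta<\bu(\omega)\}\subseteq\Theta^*\subseteq\{\theta:\bl(\omega)\le\beta\le\bu(\omega)\}.
\]
The second inclusion is an equality if $\Bl_t\equiv0$.
\item If $\Prob(\Bu_t<1)>0$ for some $t$, then $\bl(\omega)>0$ for every $\omega$. In that case $\Theta^*\subsetneq\Theta^0$, unless $\Theta^0$ is empty. If instead $\Bu_t\equiv1$, the two sets can differ only where $\beta=\bu(\omega)$.
\item For every $t$ and $\omega$, almost surely,
\[
\bl(\omega)\ge\bu(\omega)\Big(1-\frac{H_t(\Bu_t)}{L_t(1)}\Big).
\]
\item There is a stationary economy with CRRA utility and $B_t\equiv\frac12$ in which the discount factor and risk aversion are both point identified.
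\end{enumerate}
\end{prop}
\begin{proof}
See Section \ref{a:value} in Appendix A.
\end{proof}

Part (3) bounds the relative width of the interval by the share of total marginal utility that the constrained could hold, in the most favorable state. If this share comes arbitrarily close to zero, at most one discount factor is admissible for each $\omega$.

To compare with \citet{T}, suppose that $B_t>0$ is observed. His aggregate Euler residual is
\[
q_{t+1}=1-\beta R_{t+1}L_{t+1}(1)/L_t(1).
\]
His sets $\Theta_I$ and $\Theta_I'$ are defined by $\E[q_{t+1}X_t]\ge0$ and $\E[q_{t+1}X_t/B_t]\ge0$ respectively, for given instruments $X_t\ge0$. Both restrictions follow from the single case $p=1$ of \eqref{e:up}. Hence, for every choice of instruments,
\[
\Theta^*\subseteq\Theta^0\subseteq\Theta_I\cap\Theta_I' .
\]
Part (2) says when the first inclusion is strict. If all nonnegative instruments are used, then $\Theta_I=\Theta_I'$, because both sets reduce to $\E_tq_{t+1}\ge0$.

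\subsection{Robustness to a Mismeasured Margin}
The two directions of error are very different. An overcount is a valid $\Bu_t$, so it can be used in \eqref{e:low}. The share of households at their borrowing limit is an example, since only they can have a positive multiplier.

An undercount is a valid $\Bl_t$. The inequalities of \citet{T} remain true with such a measure. By Proposition \ref{p:value}(2), however, an undercount alone can remove nothing from $\Theta^0$ except boundary points. Treating it as an upper bound may exclude the true parameter.

\subsection{Illustration with Two Economies}\label{s:ex}
Both economies have $m=c^{-\gamma}$ with $\gamma>0$, a risk free asset, and an exactly measured margin.

\emph{Balanced growth.} Let consumption be Pareto with exponent $\alpha$ and grow by the factor $g$, so that $Q_t(u)=g^{-\gamma t}u^{\gamma/\alpha}$. Let $R$ and $B\in(0,1)$ be constant, and put $\delta=\beta Rg^{-\gamma}$. Inequality \eqref{e:up} and its strict version say that $\delta<1$. Inequality \eqref{e:low} reads
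\[
\delta\int_{1-k}^1u^{\gamma/\alpha}du\ge\int_{1-k}^1(u-B)^{\gamma/\alpha}du,\qquad0\le k\le1-B.
\]
Since $u-B\le(1-B)u$, with equality at $u=1$, the binding case is $k\downarrow0$. Therefore
\[
\Theta^*=\{(\beta,\gamma):(1-B)^{\gamma/\alpha}\le\beta Rg^{-\gamma}<1\}.
\]
The sets $\Theta_I$ and $\Theta_I'$ both give only $\beta Rg^{-\gamma}\le1$. With $g=1$ they say nothing about risk aversion, whereas the sharp set gives $\gamma\ge\alpha\log(\beta R)/\log(1-B)$.

\emph{Three aggregate states.} The observed state is the following stationary Markov chain, and $B_t\equiv\frac12$.
\begin{center}
\begin{tabular}{cccc}
\hline
State&Consumption of the two halves&$R_{t+1}$&Next state\\\hline
0&$1,\ 1$&$4/3$&1 or 2, equally likely\\
1&$1,\ 1/2$&$2$&0\\
2&$2,\ 1$&$1$&0\\\hline
\end{tabular}
\end{center}
In states 1 and 2, inequalities \eqref{e:up} and \eqref{e:low} at $p=k=\frac12$ combine into equalities. They give $2\beta=1$ and $\beta=2^{-\gamma}$, so the only candidate is $(\beta,\gamma)=(\frac12,1)$. At this point, the values on the two halves of $(0,1)$ are:
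\begin{center}
\begin{tabular}{cccc}
\hline
&State 0&State 1&State 2\\\hline
$Q_t$&$1,\ 1$&$1,\ 2$&$1/2,\ 1$\\
$\beta\E_t[R_{t+1}Q_{t+1}]$&$1/2,\ 1$&$1,\ 1$&$1/2,\ 1/2$\\\hline
\end{tabular}
\end{center}
All the conditions of Proposition \ref{p:sharp} hold, so $\Theta^*=\{(\frac12,1)\}$.

Now raise $B_t$ to $\frac34$ in state 0. The conditions still hold at $(\frac12,1)$, so these data also come from the model, and $\mathrm{Var}(B_t)>0$. Treat $\gamma=1$ as known and take $X_t=1$. The quantity $\E_t[R_{t+1}L_{t+1}(1)]/L_t(1)$ is $\frac32$ in state 0, which has probability $\frac12$, and is $\frac43$ otherwise. It follows that
\[
\Theta_I=(0,\tfrac{12}{17}],\qquad\Theta_I'=(0,\tfrac57],\qquad\Theta^*=\{\tfrac12\}.
\]
Since $\frac57>\frac{12}{17}$, the inclusion $\Theta_I'\subset\Theta_I$ in Proposition 1 of \citet{T} does not hold in general. His conclusion that the margin is informative is nevertheless correct, in the form given by Proposition \ref{p:value}.

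\subsection{A note on computation}
The functions $L_t$ and $H_t$ are computed by sorting one survey, so no panel is required. With $k=\tau(1-\Bu_t)$, conditions \eqref{e:up} and \eqref{e:low} are conditional moment inequalities indexed by $p,\tau\in[0,1]$. Multiplying them by nonnegative instruments gives unconditional ones. If wages are observed, the intratemporal condition is a restriction on each cross section and is imposed alongside them.

If utility depends only on consumption, then $Q_t(u)=U'(F_t^{-1}(1-u))$ for almost every $u$. Both families are then linear in $U'$. For each $\beta$, the admissible marginal utility functions therefore form a convex cone, and no parametric form is needed.

\section{Extension: Several Assets}

Suppose that there are $J$ assets with returns $R_{t+1}=(R^1_{t+1},\dots,R^J_{t+1})'$, each positive and satisfying the integrability assumption. Let $d_{i,t}\subseteq\{1,\dots,J\}$ be the $\cI_{i,t}$-measurable set of assets in which the household is at its limit. In Definition \ref{d:sharp}, condition (D3) now requires \eqref{e:euler} for each asset, with $\lambda^j_{i,t}=0$ for $j\notin d_{i,t}$. Condition (D4) becomes
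\begin{equation}\label{e:shares}
\Bl^C_t\le\Prob(d_{i,t}\cap C\ne\emptyset\mid\cG_t)\le\Bu^C_t\qquad\text{for all }C\subseteq\{1,\dots,J\}.
\end{equation}
The bounds are part of $Y_t$ and are assumed to be mutually compatible. A share that is not measured receives the bounds 0 and 1. Call the resulting sharp set $\Theta^*_J$.

It is not enough to apply Proposition \ref{p:sharp} to each asset. Suppose that nobody is constrained today, and that marginal utility is $\frac32$ or $\frac52$ in equal proportions. Tomorrow there are two equally likely states. In the first, everyone has marginal utility 2. In the second, it is 1 or 3 in equal proportions. Let $\beta R^1=(1,1)$ and $\beta R^2=(\frac12,\frac32)$ in the two states. Each asset satisfies \eqref{e:up} and \eqref{e:low} today. However, if households give the first state probability $\pi$, the two Euler equations force $m_{i,t}=4\pi$ for everyone, which contradicts the cross section.

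Let $\mathbb{T}$ be the set of pairs $(u,d)$ with $u\in[0,1]$ and $d\subseteq\{1,\dots,J\}$. An \emph{assignment} is a probability measure $\rho$ on $\mathbb{T}$ under which $u$ is uniform. It records where the constrained households are in the ranking. The assignments form a compact metrizable set $\cR$ under weak convergence. Let $\cR_t$ be the closed subset whose shares satisfy the bounds in \eqref{e:shares}.

A \emph{trade} is a continuous function $h:\mathbb{T}\to\mathbb{R}^J$ with $h^j(u,d)\ge0$ for $j\in d$, so that a household at a limit can only buy. Let $\cC$ be the cone of trades, with the supremum norm. Define
\begin{equation}\label{e:gamma}
\Gamma_{t+1}(h,\rho)=\int Q_t(u)\,\one'h(u,d)\,d\rho-\beta\int_0^1Q_{t+1}(v)\,G(1-v)\,dv,
\end{equation}
where $G$ is the quantile function of the payoff $h(u,d)'R_{t+1}$ under $\rho$. The first term is the utility cost of the trade today. The second is the smallest value that its payoff can have tomorrow.

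\begin{prop}[Sharp identification with several assets]\label{p:multi}
A parameter $\theta$ belongs to $\Theta^*_J$ if and only if, for every $t$ and every continuous map $\rho\mapsto h_\rho$ from $\cR$ to $\cC$,
\begin{equation}\label{e:multi}
\E_t\Big[\max_{\rho\in\cR_t}\Gamma_{t+1}(h_\rho,\rho)\Big]\ge0\qquad\text{almost surely.}
\end{equation}
\end{prop}
\begin{proof}
See Section \ref{a:multi} in Appendix A.
\end{proof}

Preferences are thus rejected exactly when some feasible trading scheme raises expected average utility at the margin, whoever is constrained and however households are reranked. The maximum is inside the expectation because the identity of the constrained may depend on aggregate news that the econometrician does not see.

\section{Conclusion}

The extensive margin is informative because it guarantees that a known mass of households satisfies the Euler equation exactly. This paper has derived all the restrictions that follow from this fact, explicitly for one asset and in dual form for several. Household-specific returns, transaction costs, cross sections observed at a lower frequency, and statistical inference for the new inequalities are left for future work.

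\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section{Appendix A}

This appendix contains three auxiliary lemmas and the proofs of Propositions \ref{p:sharp}--\ref{p:multi}. The index $i$ is dropped.

\subsection{Auxiliary Lemmas}
Functions on $(0,1)$ are viewed as random variables under Lebesgue measure, and $|E|$ is the measure of a set $E$. We write $z\preceq b$ if the law of $z$ is below that of $b$ in convex order. For integrable variables, this means that the means agree and $\E|z-k|\le\E|b-k|$ for all real $k$.

We use two standard facts. First, let $m$ have distribution function $\Phi$ and quantile function $Q$, and let $\xi$ be an independent uniform variable. Then the \emph{rank}
\[
V=\Phi(m-)+\xi\,\big(\Phi(m)-\Phi(m-)\big)
\]
is uniform, and $m=Q(V)$ almost surely. Second, the Hardy--Littlewood inequality states that if $m$ is integrable and $g$ is bounded with quantile function $G$, then $\E[mg]\ge\int_0^1Q(v)G(1-v)\,dv$. Equality holds when the two are oppositely ordered. Similarly, a weight $\phi\in[0,1]$ with mean $k$ satisfies $\int_0^kQ\le\E[\phi m]\le\int_{1-k}^1Q$.

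\begin{lem}\label{l:embed}
Let $\cA\subseteq\cA'$ be $\sigma$-fields. Let $b$ be an $\cA$-measurable random quantile function with finite integral. Let $Z\ge0$ be $\cA'$-measurable, and suppose that almost surely its law given $\cA$ is below that of $b$ in convex order. If $\xi$ is uniform and independent of $\cA'$, there is an $\cA\vee\sigma(Z,\xi)$-measurable $V$ that is uniform given $\cA$ and satisfies $\E[b(V)\mid\cA']=Z$.
\end{lem}
\begin{proof}
We use the measurable version of Strassen's theorem \citep[Theorem 1.3]{LV}. It states that if two probability kernels from a measurable space to $\mathbb{R}$ have finite first moments and are in convex order at every point, then some kernel to $\mathbb{R}^2$ is a martingale coupling of them at every point. After a change on a null set, this gives an $\cA$-measurable martingale coupling of the conditional law of $Z$ and the law of $b$.

Split $\xi$ into two independent uniform variables. With the first, draw $W$ from the conditional law of the second coordinate of this coupling, given that the first coordinate equals $Z$. Then $\E[W\mid\cA']=Z$, and $W$ has the law of $b$ given $\cA$. With the second, form the rank $V$ of $W$.
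\end{proof}

\begin{lem}\label{l:cap}
Let $f,b\ge0$ be integrable on $(0,1)$, with $b$ nondecreasing, and let $N\subseteq(0,1)$ be measurable. Suppose that
\begin{align}
\int_Ef&\ge\int_0^{|E|}b&&\text{for all measurable }E,\label{e:a1}\\
\int_Ef&\le\int_{1-|E|}^1b&&\text{for all measurable }E\subseteq N.\label{e:a2}
\end{align}
Then there is $z\preceq b$ with $0\le z\le f$ and $z=f$ on $N$.
\end{lem}
\begin{proof}
For $\ell\in[0,\infty]$, let $z_\ell$ equal $f$ on $N$ and $\min(f,\ell)$ elsewhere. Its integral is continuous in $\ell$. It is at most $\int b$ at $\ell=0$ by \eqref{e:a2}, and at least $\int b$ at $\ell=\infty$ by \eqref{e:a1}. Take the smallest $\ell$ at which it equals $\int b$, and put $z=z_\ell$.

If $k\le\ell$, apply \eqref{e:a1} to $E=\{f<k\}$ to obtain
\[
\int(k-z)^+=\int_E(k-f)\le\int_0^{|E|}(k-b)\le\int(k-b)^+ .
\]
If $k>\ell$, apply \eqref{e:a2} to $E=N\cap\{f>k\}$ to obtain
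\[
\int(z-k)^+=\int_E(f-k)\le\int_{1-|E|}^1(b-k)\le\int(b-k)^+ .
\]
Since the means agree, either inequality gives $\int|z-k|\le\int|b-k|$.
\end{proof}

\begin{lem}\label{l:support}
Let \eqref{e:euler} hold for each of $J\ge1$ assets, with $\lambda^j_t=0$ for $j\notin d_t$. There are wages, transfers and limits such that choosing $x_t$ and holding no assets is feasible, and reaches the limit exactly in the assets $j\in d_t$. This plan is optimal: every feasible plan $(\tilde x_t,a_{t+1})$ with $a_0=0$ and $\E[m_t|a_{t+1}|]<\infty$ for all $t$ satisfies
\[
\limsup_{T\to\infty}\E\sum_{t=0}^T\beta^t\big(U(\tilde x_t)-U(x_t)\big)\le0 .
\]
\end{lem}
\begin{proof}
Set the wage equal to $-U_2/U_1$ at $x_t$, and choose the transfer so that total income at $x_t$ is $c_t$. Require $a^j_{t+1}\ge0$ for $j\in d_t$, and $a^j_{t+1}\ge-2^{-t}/m_t$ otherwise. Concavity and the budget constraint give
\[
U(\tilde x_t)-U(x_t)\le m_t(R_t'a_t-\one'a_{t+1}).
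\]
By \eqref{e:euler}, the expected discounted sum of the right side up to $T$ is
\[
-\sum_{t<T}\beta^t\E[\lambda_t'a_{t+1}]-\beta^T\E[m_T\one'a_{T+1}].
\]
This is at most $J2^{-T}$, because $\lambda_t'a_{t+1}\ge0$.
\end{proof}

\subsection{Proof of Proposition \ref{p:sharp}}\label{a:sharp}
Put
\[
b_t(u)=\beta\,\E_t[R_{t+1}Q_{t+1}(u)],\qquad D_t(p)=\int_0^p(Q_t-b_t).
\]
Almost surely, $b_t$ is positive, nondecreasing, left-continuous and integrable. Inequality \eqref{e:up} says that $D_t\ge0$, and the left side of \eqref{e:low} is $\int_{1-k}^1b_t$.

\emph{Necessity.} Adding independent uniform variables to $\cI_t$ preserves (D1)--(D4). We may therefore assume that $\cI_t$ contains the rank $V_t$ of $m_t$ given $\cG_t$.

Let $\phi\in[0,1]$ be $\cI_t$-measurable, with $k=\E[\phi\mid\cG_t]$ measurable with respect to $\cF_t$. By (D1), $\E[\phi\mid\cG_{t+1}]=k$. Hence (D2) gives
\[
L_{t+1}(k)\le\E[\phi m_{t+1}\mid\cG_{t+1}]\le H_{t+1}(k).
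\]
Multiply \eqref{e:euler} by $\phi$ and condition on $\cF_t$ to obtain
\begin{equation}\label{e:sand}
\int_0^kb_t\le\E_t[\phi(m_t-\lambda_t)]\le\int_{1-k}^1b_t .
\end{equation}

The choice $\phi=1\{V_t\le p\}$ gives $D_t(p)\ge\E_t[\lambda_t1\{V_t\le p\}]\ge0$. This holds almost surely for all rational $p$, and then for all $p$ by continuity. If $p>1-\Bl_t$, the event $\{\lambda_t>0,V_t\le p\}$ has conditional probability at least $\Bl_t-(1-p)>0$. Thus $D_t(p)>0$.

Next fix $\tau\in[0,1]$, and put $k=\tau(1-\Bu_t)$ and $r=1-\Bu_t-k$. The event $A=\{\lambda_t=0,V_t>r\}$ satisfies $\Prob(A\mid\cG_t)\ge1-r-\Bu_t=k$. Take $\phi=k1_A/\Prob(A\mid\cG_t)$, with $0/0=0$. This weight lies in $[0,1]$, has conditional mean $k$, and vanishes when $V_t\le r$ or $\lambda_t>0$. Since $Q_t$ is nondecreasing,
\[
\E_t[\phi(m_t-\lambda_t)]=\E_t[\phi\,Q_t(V_t)]\ge\int_r^{r+k}Q_t .
\]
With \eqref{e:sand}, this gives \eqref{e:low} for all rational $\tau$, and continuity extends it to all $\tau$.

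\emph{Sufficiency.} In Steps 1--3, fix a date and a history at which the conditions hold, and omit $t$. Each object is given by an explicit formula and is jointly measurable in the history and the rank. A \emph{plan} is a function $z$ with $0\le z\le Q$ and $z\preceq b$. It will be the discounted expected marginal utility at each rank, so its constrained share is $|\{z<Q\}|$.

\emph{Step 1: a plan with few constrained households.} Apply Lemma \ref{l:cap} with $f=Q$ and $N=\{u\le1-\Bu\}$. Because $Q$ is nondecreasing, \eqref{e:a1} follows from \eqref{e:up} and \eqref{e:a2} follows from \eqref{e:low}. This gives a plan $z^0$ with constrained share $B^0\le\Bu$.

\emph{Step 2: a plan with many constrained households.} For $v\in(0,1)$, define
\[
\epsilon_v=\Big(\min\Big\{Q(v)-b(v),\ \min_{[v,1]}D\Big\}\Big)^+,\qquad f_v=Q-\epsilon_v1_{(v,1)} .
\]
Then $f_v\ge0$. We claim that $f_v$ satisfies \eqref{e:a1}, which is clear if $\epsilon_v=0$. Suppose that $\epsilon_v>0$. If $|E|\ge v$, then
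\[
\int_Ef_v\ge\int_0^{|E|}Q-\epsilon_v\ge\int_0^{|E|}Q-D(|E|)=\int_0^{|E|}b .
\]
If $|E|<v$, put $k=|E\cap(v,1)|$. Then
\[
\int_Ef_v\ge\int_0^{|E|-k}Q+k\,(Q(v)-\epsilon_v)\ge\int_0^{|E|-k}b+k\,b(v)\ge\int_0^{|E|}b .
\]
This proves the claim.

Enumerate the rationals in $(0,1)$ as $v_1,v_2,\dots$ and put $f=\sum_{n\ge1}2^{-n}f_{v_n}$. This function also satisfies \eqref{e:a1}. Let $p^*$ be the largest zero of $D$. The strictness condition gives $p^*\le1-\Bl$. For $u>p^*$ we have $D(u)>D(p^*)$, so $Q>b$ somewhere in $(p^*,u)$. By left-continuity, this happens at some rational $v\in(p^*,u)$. Then $\epsilon_v>0$, and so $f(u)<Q(u)$. Lemma \ref{l:cap} with $N=\emptyset$ now gives a plan $z^1\le f$ with constrained share $B^1\ge1-p^*\ge\Bl$.

\emph{Step 3: mixing.} Put $\alpha=0$ if $B^0\ge\Bl$, and $\alpha=(\Bl-B^0)/(B^1-B^0)$ otherwise. Let a household follow $z^1$ with probability $\alpha$ and $z^0$ with probability $1-\alpha$, independently of its rank. The constrained share is then $\max(B^0,\Bl)$, which lies in $[\Bl,\Bu]$. The mixture of the two laws is still below that of $b$ in convex order.

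\emph{Step 4: the economy.} Take $\cG_t=\cF_t$. Every draw below uses a new uniform variable, independent of the others and of the whole process $(Y_t)$. Let $V_0$ be uniform, and suppose that $V_t$ is uniform given $\cF_t$.

Draw $x_t$ from $F_t$ conditioned on marginal utility being $Q_t(V_t)$. Then (D2) holds and $m_t=Q_t(V_t)$. Draw $e_t\in\{0,1\}$ with probability $\alpha_t$ of being 1, and put $Z_t=z_t^{e_t}(V_t)$. Let $\cI_t$ be generated by $\cF_t$ and the uniform variables used so far. Then (D1) holds.

Apply Lemma \ref{l:embed} with $\cA=\cF_t$, $\cA'=\cI_t$, $b=b_t$ and $Z=Z_t$, and call the result $V_{t+1}$. Given $\cF_t$, the pair $(\cI_t,V_{t+1})$ is independent of $Y_{t+1}$. Thus $V_{t+1}$ is uniform given $\cF_{t+1}$, which continues the induction, and
\[
\beta\,\E[R_{t+1}Q_{t+1}(V_{t+1})\mid\cI_t]=\E[b_t(V_{t+1})\mid\cI_t]=Z_t .
\]
Hence (D3) holds with $\lambda_t=Q_t(V_t)-Z_t\ge0$, and Step 3 gives (D4). \qed

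\subsection{Proof of Proposition \ref{p:value}}\label{a:value}
Inequality \eqref{e:up} is equivalent to $\beta\le\bu(\omega)$, and \eqref{e:low} is equivalent to $\beta\ge\bl(\omega)$. If $\beta<\bu(\omega)$, then \eqref{e:up} is strict for every $p>0$. The strictness condition is empty when $\Bl_t=0$, and \eqref{e:low} is trivial when $\Bu_t=1$. This proves (1).

On the event $\Bu_t<1$, the choice $k=1-\Bu_t$ gives
\[
\bl(\omega)\ge\frac{L_t(1-\Bu_t)}{\E_t[R_{t+1}H_{t+1}(1-\Bu_t)]}\ge\frac{L_t(1-\Bu_t)}{\E_t[R_{t+1}L_{t+1}(1)]}\ge\bu(\omega)\frac{L_t(1-\Bu_t)}{L_t(1)} .
\]
The first ratio is positive. Since $\Theta^0$ is preserved when $\beta$ is lowered, the first case of (2) follows. If $\Bu_t\equiv1$, then $\bl=0$, and the second case follows from (1). The same display proves (3), which is trivial when $\Bu_t=1$. Part (4) is the three-state economy of Section \ref{s:ex}. \qed

\subsection{Proof of Proposition \ref{p:multi}}\label{a:multi}
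Put $\bar R=\sum_jR^j_{t+1}$, and use the $\ell^1$ norm on $\mathbb{R}^J$. Formula \eqref{e:gamma} makes sense for every bounded measurable $h$. By the Hardy--Littlewood inequality, its second integral is the minimum of $\E[m\,h'R_{t+1}]$ over all couplings of $\rho$ with a variable $m$ that has quantile function $Q_{t+1}$. Consequently $\Gamma_{t+1}$ is subadditive and positively homogeneous in $h$.

Using $y\le K+(y-K)^+$ in both terms of \eqref{e:gamma} gives, for every $K\ge0$,
\begin{multline}\label{e:mod}
|\Gamma_{t+1}(h,\rho)-\Gamma_{t+1}(\tilde h,\rho)|\le2K\int|h-\tilde h|\,d\rho\\
+\|h-\tilde h\|_\infty\int_0^1\big[(Q_t-K)^++(\bar RQ_{t+1}-K)^+\big]\,dv .
\end{multline}
For $h\in\cC$, the function $\Gamma_{t+1}(h,\cdot)$ is continuous on $\cR$. For the first term, approximate $Q_t$ in $L^1$ by continuous functions and use that $u$ is uniform under every $\rho$. For the second, weak convergence of $\rho$ gives bounded almost everywhere convergence of $G$. With \eqref{e:mod} at $K=0$, it follows that $\rho\mapsto\Gamma_{t+1}(h_\rho,\rho)$ is continuous and has an integrable bound.

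The set $\cR_t$ is nonempty and compact, and has a closed graph as a function of the bounds in \eqref{e:shares}. The measurable maximum theorem \citep[Theorem 18.19]{AB} therefore applies: the maximum in \eqref{e:multi} is measurable and is attained by a measurable selection.

\emph{Necessity.} Add the rank $V_t$ to $\cI_t$ as before. Let $\rho_t\in\cR_t$ be the law of $(V_t,d_t)$ given $\cG_t$. By (D1), it is also the law given $\cG_{t+1}$. The vector $h=h_{\rho_t}(V_t,d_t)$ is bounded and $\cI_t$-measurable, and $h'\lambda_t\ge0$. Hence
\[
\E[m_t\one'h\mid\cG_t]\ge\beta\,\E[m_{t+1}h'R_{t+1}\mid\cG_t].
\]
The Hardy--Littlewood inequality, applied given $\cG_{t+1}$, yields $\E[\Gamma_{t+1}(h_{\rho_t},\rho_t)\mid\cG_t]\ge0$. Bounding by the maximum and conditioning on $\cF_t$ gives \eqref{e:multi}.

\emph{Sufficiency.} We construct in turn the assignments, the households' expectations and the economy.

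\emph{Step 1: assignments.} Fix $t$. Since $\cR$ is compact and metrizable, the $\cF_{t+1}$-measurable probability kernels into $\cR$ form a convex weak$^*$ compact subset of the dual of $L^1(\cF_{t+1};C(\cR))$ \citep[Chapter IV]{W}. Let $\Pi$ consist of the kernels carried by $\cR_t$. It is nonempty and convex. It is also closed, because it is the set on which the expected violation of the bounds in \eqref{e:shares} is zero.

We claim that some $\pi_t\in\Pi$ satisfies
\begin{equation}\label{e:latent}
\E\int1_A\,\varphi(\rho)\,\Gamma_{t+1}(h,\rho)\,\pi_t(d\rho)\ge0
\end{equation}
for all $A\in\cF_t$, all continuous $\varphi\ge0$ and all $h\in\cC$. Each of these restrictions is closed. If the claim fails, compactness gives finitely many triples $(A_n,\varphi_n,h_n)$ whose restrictions cannot hold together. Separation in finite dimensions then gives weights $\alpha_n\ge0$ such that
\[
\E\int\sum_n\alpha_n1_{A_n}\varphi_n(\rho)\,\Gamma_{t+1}(h_n,\rho)\,\pi(d\rho)<0\qquad\text{for all }\pi\in\Pi .
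\]
The integrand is at least $\Gamma_{t+1}(h_\rho,\rho)$, where $h_\rho=\sum_n\alpha_n1_{A_n}\varphi_n(\rho)h_n$. On each cell of the partition generated by the $A_n$, this is a fixed continuous map from $\cR$ to $\cC$. Let $\pi$ be the point mass at a measurable maximizer of $\Gamma_{t+1}(h_\rho,\rho)$ over $\cR_t$. By \eqref{e:multi}, the expectation is nonnegative. This contradiction proves the claim.

Given the whole process $(Y_t)$, draw $\rho_t$ from $\pi_t$, independently across dates. Put $\cG_t=\cF_t\vee\sigma(\rho_0,\dots,\rho_t)$. By \eqref{e:latent} and a monotone class argument, $\E[\Gamma_{t+1}(h,\rho_t)\mid\cF_t,\rho_t]\ge0$. The earlier assignments are functions of $Y_0,\dots,Y_t$ and of independent noise, so conditioning on them changes nothing. Thus
\begin{equation}\label{e:G}
\E[\Gamma_{t+1}(h,\rho_t)\mid\cG_t]\ge0\qquad\text{for every }h\in\cC .
\end{equation}

\emph{Step 2: expectations.} Let $M$ be the measure on the product of the sample space and $\mathbb{T}$ whose marginal is $\Prob$ and whose conditional law is $\rho_t$. Let $\mathcal{B}$ be the Borel $\sigma$-field of $\mathbb{T}$. Define $\cW$ as the set of $\cG_{t+1}\otimes\mathcal{B}$-measurable $w\in L^1(M)$ whose law under $\rho_t$ is almost surely below that of $\bar RQ_{t+1}$ in convex order.

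This set is nonempty, convex and closed. Its elements are nonnegative and satisfy
\[
\int(w-K)^+dM\le\E\int_0^1(\bar RQ_{t+1}-K)^+dv,
\]
so they are uniformly integrable. By the Dunford--Pettis theorem, $\cW$ is weakly compact. The bounded linear map
\[
Z(w)=\beta\,\E_M\big[w\,R_{t+1}/\bar R\ \big|\ \cG_t\otimes\mathcal{B}\big]
\]
therefore sends $\cW$ to a convex weakly compact subset of $L^1(\cG_t\otimes\mathcal{B},M)^J$. We claim that this image meets the closed convex set
\[
\mathcal{Z}=\{Z:Z^j\le Q_t(u)\text{ for all }j,\text{ with equality if }j\notin d\}.
\]
If it does not, the separation theorem gives a bounded $\cG_t\otimes\mathcal{B}$-measurable $h$ with
\begin{equation}\label{e:sep}
\sup_{Z\in\mathcal{Z}}\int h'Z\,dM<\min_{w\in\cW}\beta\int(w/\bar R)\,h'R_{t+1}\,dM .
\end{equation}
The supremum is finite, so $h^j\ge0$ almost everywhere on $\{j\in d\}$, and the supremum equals $\int Q_t\one'h\,dM$.

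Let $g=h'R_{t+1}$, let $\Phi$ be its distribution function under $\rho_t$, and take
\[
w=\bar R\int_0^1Q_{t+1}\Big(1-\Phi(g-)-s\big(\Phi(g)-\Phi(g-)\big)\Big)\,ds .
\]
This is a conditional mean of a variable with the law of $\bar RQ_{t+1}$, so $w\in\cW$ by Jensen's inequality. That variable is oppositely ordered to $g$, so $\int(w/\bar R)\,g\,d\rho_t$ is the second integral in \eqref{e:gamma}. Hence \eqref{e:sep} gives $\E\,\Gamma_{t+1}(h,\rho_t)<0$.

On the other hand, $h$ is the $L^1(M)$ limit of functions $\sum_n1_{A_n}h_n$, where the finitely many $A_n\in\cG_t$ are disjoint and the $h_n$ are continuous. Truncating them, and taking positive parts on $\{j\in d\}$, makes these functions uniformly bounded with $h_n\in\cC$. By \eqref{e:G}, each gives a nonnegative value of $\E\,\Gamma_{t+1}$. By \eqref{e:mod}, with $K$ arbitrarily large, so does the limit. This contradiction shows that $Z(w_t)\in\mathcal{Z}$ for some $w_t\in\cW$.

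\emph{Step 3: the economy.} Every draw below uses a new uniform variable, independent of the others and of all $(Y_t,\rho_t)$. Let $V_0$ be uniform, and suppose that $V_t$ is uniform given $\cG_t$. Draw $x_t$ as in Section \ref{a:sharp}, and draw $d_t$ from $\rho_t$ conditioned on $u=V_t$. Let $\cI_t$ be generated by $\cG_t$ and the uniform variables used so far for the household. Then (D1) and (D2) hold. Moreover, $(V_t,d_t)$ has law $\rho_t$ given $\cG_t$ and given $\cG_{t+1}$, so \eqref{e:shares} holds.

Apply Lemma \ref{l:embed} with $\cA=\cG_{t+1}$, $\cA'=\cG_{t+1}\vee\cI_t$, $b=Q_{t+1}$ and $Z=w_t(V_t,d_t)/\bar R$. The resulting $V_{t+1}$ is uniform given $\cG_{t+1}$, which continues the induction. By (D1),
\[
\beta\,\E[R_{t+1}Q_{t+1}(V_{t+1})\mid\cI_t]=\beta\,\E\big[w_t(V_t,d_t)R_{t+1}/\bar R\mid\cI_t\big]=Z(w_t)(V_t,d_t).
\]
Since $Z(w_t)\in\mathcal{Z}$, every multiplier is nonnegative, and $\lambda^j_t=0$ for $j\notin d_t$. This is (D3). \qed

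\end{document}
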